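\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{\bf On the exact dynamics, the action and the stability of a varying ghost dark energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the varying ghost dark energy, $\rho_{de}=\alpha\rho_{dm}^{m}H+\beta H^{2}$, which was introduced as a background ansatz and integrated numerically. We solve it in closed form, without interaction and for each interaction proposed with it, and classify its future for all $m<1/2$. We then consider an arbitrary law $\rho_{de}=F(\rho_{dm},H)$ with an arbitrary interaction linear in $\dot H$, and find the necessary and sufficient condition for the pair to follow from a variational principle in the presence of ordinary matter. Whenever the condition holds we construct the action. It has a preferred foliation and two gravitational degrees of freedom. Its scalar perturbations have positive kinetic energy at every wavelength and no instability other than that of Jeans, even in the phantom regime. The non interacting varying ghost model satisfies the condition. The proposed interactions violate it, although the same action reproduces their two fluid solutions exactly. We also obtain a sharp bound on the growth of structure.
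\end{abstract}

\section{Introduction}
The aim of this work is to turn the varying ghost dark energy into a solved model of the accelerated expansion, with an action and a stable theory of perturbations. The model was proposed by Khurshudyan and Makarenko~\cite{KM}, and its energy density is\footnote{Eq.~(1) of Ref.~\cite{KM} is printed with $\rho_{de}^{m}$. The text and the subsequent formulas of that paper correspond to $\rho_{dm}^{m}$.}
\begin{equation}\label{law}
\rho_{de}=\alpha\rho_{dm}^{m}H+\beta H^{2}.
\end{equation}
For $m=0$ this is the ghost dark energy of Refs.~\cite{UZ,Cai}. Ref.~\cite{KM} followed the background numerically for a few parameter values and several interactions, and reported a Type II future singularity. It suggested that an unknown coupling of dark matter to geometry lies behind Eq.~(\ref{law}), and left structure formation open.

More is known for $m=0$. The explicit $H(z)$ without interaction~\cite{Cai}, the phase space~\cite{GGQ} and sign changeable interactions~\cite{ZSM} have been studied. The model has been called unstable because $\dot P_{de}/\dot\rho_{de}$ is negative~\cite{ES}. However, that ratio is a sound speed only for a barotropic fluid, and an action is needed to decide the question. Terms proportional to $H$ or $H^{2}$ can be generated by a cuscuton~\cite{cusc}, a non-dynamical scalar whose fifth force was recently studied in Ref.~\cite{fifth}.

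The closest earlier work is the VCDM theory of De Felice, Doll and Mukohyama~\cite{VCDM} and its extension VCCDM to coupled dark matter~\cite{VCCDM}. These theories have two gravitational degrees of freedom, are free of ghosts at short wavelengths, and have free functions that can be reconstructed from a given expansion history. A dark energy running with $H$ was recently embedded in VCDM in this way~\cite{DGTZ}. We borrow their constraint structure. We will show, however, that for $m\neq0$ they can match Eq.~(\ref{law}) only on selected histories, and cannot yield it as a field equation. The relation of phenomenological interactions to Lagrangians has been discussed, mainly for scalar field dark energy, in Refs.~\cite{Tam,JS}.

Our main results are the criterion~(\ref{crit}) for the existence of a variational principle, the action~(\ref{action}), and the stability bound~(\ref{bound}), valid at all wavelengths. All three apply to any law $\rho_{de}=F(\rho_{dm},H)$.

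The plan is the following. In section~\ref{sec:C} we solve the models of Ref.~\cite{KM} and classify their future. Section~\ref{sec:O} gives their $Om$ and statefinder parameters. In section~\ref{sec:A} we prove the criterion and construct the action, and in section~\ref{sec:P} we treat the perturbations. Section~\ref{sec:D} discusses the results and their limits.

\section{Cosmography of the models}\label{sec:C}
We set $8\pi G_N=c=1$, and a prime denotes $d/d\ln a$. The flat two fluid universe obeys Eq.~(\ref{law}) and
\begin{equation}\label{bg}
3H^{2}=\rho_{de}+\rho_{dm},\qquad \dot\rho_{dm}+3H\rho_{dm}=Q .
\end{equation}
Its total pressure is $P_{eff}=(2q-1)H^{2}$, where $q=-1-H'/H$. We assume $\alpha>0$, $0\le\beta<3$, $m<1/2$ and $H,\rho_{dm}>0$, and write
\begin{equation}
y=\Omega_{dm},\qquad y_*=1-\frac{\beta}{3},\qquad \kappa=1-2m,\qquad U=\frac{Q}{9H^{3}} .
\end{equation}
The Friedmann equation reads $3H(y_*-y)=\alpha(3H^{2}y)^{m}$. Hence $0<y<y_*$ and, for any interaction,
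\begin{equation}\label{Hy}
H^{\kappa}=\frac{3^{m-1}\alpha\,y^{m}}{y_*-y},\qquad
\rho_{dm}^{\kappa}=\frac{\alpha^{2}y}{3(y_*-y)^{2}} .
\end{equation}
Taking logarithmic derivatives and using $\rho_{dm}'/\rho_{dm}=-3(1-U/y)$, we find
\begin{equation}\label{flow}
y'=-3\kappa\,\frac{(y_*-y)(y-U)}{y_*+y},
\end{equation}
\begin{equation}\label{q}
1+q=C(y)\Big(1-\frac{U}{y}\Big),\qquad C(y)=3\,\frac{my_*+(1-m)y}{y_*+y}.
\end{equation}
The function $C$ increases from $C(0)=3m$ to $C(y_*)=3/2$.

By Eq.~(\ref{Hy}), every interaction $Q(\rho_{de},\rho_{dm},H)$ reduces to a function $U(y)$. Suppose that $U$ is smooth on $[0,y_*]$ and $U(y_*)<y_*$. We follow the solution with an early matter era, which leaves $y_*$ at $a=0$ and decreases. We use the classification of Ref.~\cite{NOT} for singularities at a finite time $t_s$. In Type I, $a$, $H$ and $P_{eff}$ all diverge. In Type III only $H$ and $P_{eff}$ diverge, and in Type II only $P_{eff}$ does. There are three cases.

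(i) \emph{The equation $U(y)=y$ has a root in $(0,y_*)$.} Then $y$ tends to the largest such root as $a\to\infty$, and $H$ tends to a positive constant. The future is de Sitter.

(ii) \emph{There is no root, $U(0)=0$, and $\lambda\equiv1-U_y(0)>0$.} Then $y'=-3\kappa\lambda y+O(y^{2})$, so that at late times
\begin{equation}
y\propto a^{-3\kappa\lambda},\qquad H\propto y^{m/\kappa}\propto a^{-3m\lambda}.
\end{equation}
For $m<0$ the remaining time $\int da/(aH)$ is finite, and the singularity is of Type I. For $m=0$ the future is de Sitter, and for $m>0$ we have $a\propto t^{1/(3m\lambda)}$.

(iii) \emph{There is no root and $U(0)<0$.} Then $y'\to3\kappa U(0)<0$, so $y$ vanishes at a finite scale factor. Near that point $dt\propto-y^{-m/\kappa}dy$ and, for $m\ne0$,
\begin{equation}
H\propto y^{m/\kappa},\qquad |\dot H|\propto y^{(4m-1)/\kappa}.
\end{equation}
The time needed is finite exactly when $m<1/3$. For $m<0$ the singularity is of Type III. For $m>0$ the expansion halts, with a Type II singularity if $m<1/4$. For $m=0$, $H$ and $\dot H$ stay finite while $\rho_{dm}$ passes through zero.

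Since $U(0)>0$ forces a root, the only case omitted is the degenerate one, $U(0)=0$ with $U_y(0)=1$. It does not occur below.

\subsection{Non interacting model}
For $Q=0$ the Friedmann equation is a quadratic for $H$ with $\rho_{dm}\propto(1+z)^{3}$. If $y_0$ is the present value of $y$, then
\begin{equation}\label{Hz}
\frac{H}{H_0}=\eta(1+z)^{3m}+\sqrt{\eta^{2}(1+z)^{6m}+(1-2\eta)(1+z)^{3}},\qquad 2\eta=1-\frac{y_0}{y_*}.
\end{equation}
Distances therefore depend on $\beta$ and $y_0$ only through $y_0/y_*$, and cannot determine them separately.

Here $q=C-1$, so acceleration sets in if and only if $m<1/3$. It starts at $y=y_*(1-3m)/(2-3m)$, which by Eq.~(\ref{Hy}) corresponds to
\begin{equation}
(1+z_{tr})^{3\kappa}=(1-3m)(2-3m)\frac{(y_*-y_0)^{2}}{y_*y_0}.
\end{equation}
The future is given by case (ii) with $\lambda=1$. For the value $m=-0.2$ adopted in Ref.~\cite{KM}, the singularity is thus of Type I and not of Type II.

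\subsection{Interacting model $1$}
Let $Q=3bH(\rho_{de}+\rho_{dm})$ with $0<b<y_*$. Then $U=b$, and partial fractions in Eq.~(\ref{flow}) give
\begin{equation}\label{sol1}
a^{-3\kappa(y_*-b)}\propto(y-b)^{y_*+b}\,(y_*-y)^{-2y_*}.
\end{equation}
Together with Eq.~(\ref{Hy}) this is the full solution. It belongs to case (i), so an arbitrarily small $b>0$ replaces the big rip by a de Sitter phase. Since $q$ is continuous in $b$, a small $b$ does this without spoiling the present acceleration.

\subsection{Interacting model $2$}
Let $Q=3bHq(\rho_{de}+\rho_{dm})$ with $b>0$. Then $U=bq$, and solving Eq.~(\ref{q}) for $q$ gives
\begin{equation}
q=\frac{y(C-1)}{y+bC},\qquad y-U=\frac{y(y+b)}{y+bC}.
\end{equation}
Eq.~(\ref{flow}) integrates to
\begin{equation}\label{sol2}
a^{-3\kappa}\propto y^{3m}(y+b)^{1-3m+\tau}(y_*-y)^{-2-\tau},\qquad \tau=\frac{b}{y_*+b}.
\end{equation}
For $m>0$ we are in case (ii) with $\lambda=1/(3m)$, and for $m=0$ in case (iii).

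For $m<0$ the increasing function $y+bC$ has one simple zero $y_s\in(0,y_*)$, where $U$ has a pole. Near it $y'\propto-1/(y-y_s)$, so $y_s$ is reached at finite $a$, $H$ and $t$. Since $C(y_s)<0$, we have $q\to-\infty$. This singularity is of Type II.

\subsection{Interacting model $3$}
Let $Q=3bH(\rho_{dm}-\rho_{de})$, with $b<1/2$ of either sign. Then $y-U=(1-2b)(y-y_f)$, where $y_f=-b/(1-2b)$. For $y_f<y_*$ the solution is
\begin{equation}\label{sol3}
a^{-3\kappa(1-2b)(y_*-y_f)}\propto(y-y_f)^{y_*+y_f}\,(y_*-y)^{-2y_*}.
\end{equation}
We are in case (i) for $b<0$ and in case (iii) for $b>0$. Table~\ref{tab} collects the results. For $m<0$, the Type II singularity reported in Ref.~\cite{KM} occurs in model 2 only.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Model & $m<0$ & $m=0$ & $0<m<1/2$\\ \hline
$Q=0$ & Type I & de Sitter & $a\propto t^{1/(3m)}$\\ \hline
1 & de Sitter & de Sitter & de Sitter\\ \hline
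2 & Type II & $\rho_{dm}$ reaches $0$ & $a\propto t$\\ \hline
3, $b>0$ & Type III & $\rho_{dm}$ reaches $0$ & halts (Type II if $m<1/4$)\\ \hline
3, $b<0$ & de Sitter & de Sitter & de Sitter\\ \hline
\end{tabular}
\caption{Future of the solution that starts in the matter era.}
\label{tab}
\end{table}

\section{$Om$ and statefinder hierarchy of the models}\label{sec:O}
The solutions above give $Om=(H^{2}/H_0^{2}-1)/((1+z)^{3}-1)$ in closed form. For $Q=0$ it tends to $y_0/y_*$ at high redshift. The hierarchy $A_n=a^{(n)}/(aH^{n})$ satisfies
\begin{equation}
A_2=-q,\qquad A_{n+1}=y'\,\frac{dA_n}{dy}+\big[1-n(1+q)\big]A_n ,
\end{equation}
so in all four models every $A_n$ is a rational function of $y$. For $Q=0$,
\begin{equation}
r=A_3=q(2q+1)+\frac{9\kappa^{2}y_*y(y_*-y)}{(y_*+y)^{3}},\qquad s=\frac{r-1}{3(q-1/2)}.
\end{equation}
Substituting the values of Ref.~\cite{KM}, $m=-0.2$, $\beta=0.84$ and $y_0=0.3$, gives $(r,s)\approx(1.41,-0.16)$. This agrees with the analytic expression for $s$ in that paper and corrects its tabulated pair $(5.250,-1.636)$.

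\section{Action of the models}\label{sec:A}
In this section $\rho\equiv\rho_{dm}$, and subscripts $\rho$, $H$ denote partial derivatives. We consider the general pair of laws
\begin{equation}\label{pair}
\rho_{de}=F(\rho,H),\qquad \dot\rho=f(\rho,H)\,H+g(\rho,H)\,\dot H ,
\end{equation}
with smooth $F$, $f$ and $g$. The interaction is $Q=(f+3\rho)H+g\dot H$, which includes all the models of section~\ref{sec:C}. We put $G=\rho+F-3H^{2}$.

\subsection{Integrability condition}
A law of the dark sector should survive the addition of baryons and radiation. Consider a theory whose flat homogeneous sector is a Hamiltonian system, in any finite number of variables, with Hamiltonian constraint $\mathcal H=0$. Let $x=\ln a$ and $\rho$ be functions on its phase space. A minimally coupled barotropic fluid, with density $\rho_o(a)$ and pressure $P_o$, changes $\mathcal H$ to $\mathcal H+a^{3}\rho_o$.

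We call the pair~(\ref{pair}) \emph{variational} if there is such a theory in which, for every added fluid, all solutions obey Eq.~(\ref{pair}) and $3H^{2}=\rho+\rho_{de}+\rho_o$. The notion is local, and we work in a region where $H$, $\rho$ and $\rho_o$ are positive.

\emph{The pair~(\ref{pair}) is variational if and only if}
\begin{equation}\label{crit}
G_H+gG_\rho\neq0\qquad\text{and}\qquad \mathcal O\equiv f_H+gf_\rho-fg_\rho=0 .
\end{equation}
The first condition only says that the equations can be solved for $\dot H$. The second is analogous to the fact that the bracket of a constrained mechanical system obeys the Jacobi identity only for holonomic constraints~\cite{SM}. We prove necessity here and sufficiency in the next subsection.

Every point with $\mathcal H<0$ lies on a solution, for a fluid with $\rho_o=-\mathcal H/a^{3}$ at that point. The Friedmann equation therefore gives, as identities on this open region,
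\begin{equation}
\mathcal H=a^{3}G(\rho,H),\qquad H=\{x,\mathcal H\}.
\end{equation}
Write $X_u=\{\,\cdot\,,u\}$ and $\theta=d\rho-f\,dx-g\,dH$. The evolution is generated by $X_{\mathcal H}-3a^{3}P_oX_x$, and Eq.~(\ref{pair}) says that $\theta$ vanishes on this vector. Taking first dust and then radiation, we obtain $\theta(X_{\mathcal H})=\theta(X_x)=0$.

Let $B=\{x,H\}$. The equation $\theta(X_x)=0$ means $\{x,\rho\}=gB$. Hence
\begin{equation}
H=\{x,\mathcal H\}=a^{3}(G_H+gG_\rho)B .
\end{equation}
This proves the first condition, and shows that $B$ is a nonzero function of $(x,\rho,H)$. Next, $\theta(X_H)=\{\rho,H\}-fB$ and $\theta(X_\rho)=g\,\theta(X_H)$. It follows that
\begin{equation}
0=\theta(X_{\mathcal H})=a^{3}(G_H+gG_\rho)\,\theta(X_H).
\end{equation}
Thus $\{\rho,H\}=fB$, and $\theta(X_u)=0$ for every function $u(x,\rho,H)$. The Jacobi identity for $x$, $\rho$ and $H$ now reads
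\begin{align}
0&=\{x,fB\}-\{\rho,B\}+\{H,gB\}\nonumber\\
&=-\theta(X_B)+B\big(\{x,f\}+\{H,g\}\big)=B^{2}\,\mathcal O ,
\end{align}
which proves the second condition.

Let us apply this to Eq.~(\ref{law}). For $g=0$ the first condition holds whenever $\Omega_{de}<1$, because then $G_H=\alpha\rho^{m}-2(3-\beta)H<0$. The second says that $Q/H$ depends on $\rho_{dm}$ alone. In particular $Q=0$ and $Q=3bH\rho_{dm}$ are variational.

For models 1 and 3 we have $g=0$ and $f=-3\rho+3b(\rho\pm F)$. For model 2 we have $f=-3\rho-3b(\rho+F)$ and $g=-3b(\rho+F)/H$. These give
\begin{equation}\label{obs}
\mathcal O_{1}=-\mathcal O_{3}=3b\,(\alpha\rho^{m}+2\beta H),\qquad
\mathcal O_{2}=3b\,\big[(2-3m)\alpha\rho^{m}+\beta H\big].
\end{equation}
None of the three is variational for $b\ne0$, even when $m=0$. Neither is a running vacuum $F(H)$ that exchanges energy with dark matter only, since $Q=-\dot F$ gives $\mathcal O=3F_H$.

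\subsection{Construction of the action}
Assume Eq.~(\ref{crit}). The condition $\mathcal O=0$ is the compatibility condition of the system
\begin{equation}\label{eps}
-3\chi\,\partial_\chi\varepsilon=f(\varepsilon,\bar H),\qquad \partial_{\bar H}\varepsilon=g(\varepsilon,\bar H).
\end{equation}
By the Frobenius theorem it has a local solution $\varepsilon(\chi,\bar H)$ through any given point. We define three more functions of $(\chi,\bar H)$ by
\begin{equation}\label{defs}
M=\frac{\varepsilon}{\chi},\qquad W=F(\varepsilon,\bar H)-3\bar H^{2},\qquad
\partial_{\bar H}\varpi=\frac{\partial_{\bar H}(W+\varepsilon)}{3\bar H}.
\end{equation}
The first condition in Eq.~(\ref{crit}) means $\partial_{\bar H}\varpi\neq0$.

We use ADM variables $N,N^{i},\gamma_{ij}$ on compact slices, for example an arbitrarily large torus. Let $\mathcal R$ be the spatial curvature scalar. Let $K$ and $\sigma_{ij}$ be the trace and the traceless part of the extrinsic curvature, and $\sigma^{2}=\sigma_{ij}\sigma^{ij}$. The action is
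\begin{equation}\label{action}
S=\int dt\,d^{3}x\,\Big\{N\sqrt\gamma\,\Big[\frac{\mathcal R+\sigma^{2}}{2}+\varpi K-W\Big]+\nu\,\big(J-\chi\sqrt\gamma\big)\Big\}+S_{dm}+S_o ,
\end{equation}
\begin{equation}
S_{dm}=\int dt\,d^{3}x\;J\Big(\dot\ell-N^{i}\partial_i\ell-N\sqrt{M^{2}+\gamma^{ij}\partial_i\ell\,\partial_j\ell}\,\Big).
\end{equation}
Here $S_{dm}$ describes dust of particle mass $M$, with $J$ particles per coordinate volume and velocity potential $\ell$. The term $S_o$ describes minimally coupled matter. The variables $\bar H$, $\chi$ and $\nu$ are functions of time only, and are varied.

The action is invariant under $t\to\tilde t(t)$ and $x^{i}\to\tilde x^{i}(t,x)$. It can be made local as in Ref.~\cite{VCDM}. One promotes each of the three variables $u$ to a field and adds $\int\Lambda_u^{i}\partial_iu$. The multiplier makes $u$ homogeneous and absorbs all of its field equation except the spatial integral. The equations are therefore unchanged.

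Variation of $\nu$ gives $\chi=\int J/\int\sqrt\gamma$, so $\chi$ is the mean number density of dark matter. Since $N\sqrt\gamma K=\partial_t\sqrt\gamma-\partial_i(\sqrt\gamma N^{i})$ does not contain $N$, variation of the lapse gives
\begin{equation}\label{ham}
3\bar H^{2}+\frac{\mathcal R-\sigma^{2}}{2}=F(\varepsilon,\bar H)+E ,
\end{equation}
where $E$ is the energy density of all matter.

Under $\delta\gamma_{ij}=2\psi\gamma_{ij}$ the tensor $\sigma^{i}{}_{j}$ is unchanged, and $\delta(\sqrt\gamma\,\mathcal R)=\sqrt\gamma\,(\psi\mathcal R-4\nabla^{2}\psi)$. Let $3P$ be the trace of the spatial stress of matter, and put $\Upsilon=\dot\varpi+\nu\chi$. The resulting equation is
\[
-2\nabla^{2}N+N\Big(\frac{\mathcal R}{2}+\frac{3\sigma^{2}}{2}-3W+3P\Big)=3\Upsilon .
\]
Eliminating $\mathcal R$ with Eq.~(\ref{ham}), we obtain
\begin{equation}\label{lapse}
\mathcal LN\equiv\Big[-\nabla^{2}+\sigma^{2}-W+\frac{E+3P}{2}\Big]N=\frac32\,\Upsilon(t).
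\end{equation}

Now take an FLRW universe of any curvature, with $N=1$. The equation of $\ell$ gives $\chi=J/a^{3}\propto a^{-3}$, and that of $J$ gives $\dot\ell=M-\nu$. The equations of $\bar H$ and $\chi$ are
\begin{equation}\label{glob}
3H\,\partial_{\bar H}\varpi=\partial_{\bar H}W+\chi\,\partial_{\bar H}M,\qquad
3H\,\partial_\chi\varpi=\partial_\chi W+\chi\,\partial_\chi M+\nu .
\end{equation}
By Eq.~(\ref{defs}) the first gives $\bar H=H$, and the second fixes $\nu$. The dark matter density is $M\chi=\varepsilon$. Thus Eq.~(\ref{ham}) is the Friedmann equation with $\rho_{de}=F(\rho_{dm},H)$, and Eq.~(\ref{eps}) gives the balance equation in~(\ref{pair}).

It remains to check Eq.~(\ref{lapse}). Eqs.~(\ref{glob}) imply $3H\Upsilon=\dot W+\chi\dot M$. The time derivative of Eq.~(\ref{ham}) then gives $\Upsilon=E+P-\mathcal R/3$, which is Eq.~(\ref{lapse}). The flat homogeneous sector is Hamiltonian, with $\varpi$ conjugate to $a^{3}$ and $\mathcal H=a^{3}(W+\varepsilon)$. This proves that Eq.~(\ref{crit}) is sufficient.

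For the varying ghost dark energy with $\varepsilon=\varepsilon(\chi)$, Eq.~(\ref{defs}) gives
\begin{equation}\label{ghost}
\varpi=-2y_*\bar H+\frac{\alpha}{3}\,\varepsilon^{m}\ln\frac{\bar H}{H_*},\qquad
W=\alpha\varepsilon^{m}\bar H-3y_*\bar H^{2},
\end{equation}
where $H_*$ is an arbitrary constant. This is a coupling of dark matter to geometry of the kind anticipated in Ref.~\cite{KM}. The non interacting model is the case of constant $M$.

For models 1--3 we define $\varepsilon(\chi)$ parametrically by $\chi=a(y)^{-3}$ and $\varepsilon=\rho_{dm}(y)$, using Eq.~(\ref{Hy}) with Eq.~(\ref{sol1}), (\ref{sol2}) or (\ref{sol3}). The flat two fluid solution of the action is then exactly that of section~\ref{sec:C}. When other matter is added, Eq.~(\ref{law}) remains exact, and the interaction takes the form $Q=3H(\varepsilon-\chi\,d\varepsilon/d\chi)$. By Eq.~(\ref{obs}), some such change in the form of $Q$ is unavoidable.

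If $W$ depends on $\varpi$ alone and $M$ is constant, Eq.~(\ref{action}) reduces to VCDM, with $\varpi=2\phi/3$ and $W=V(\phi)-\phi^{2}/3$. The homogeneous sector of VCCDM also allows $M=M(\varpi)$. In both theories $3H=dW/d\varpi+\rho\,d\ln M/d\varpi$, so that $H=H_1+H_2\rho$ at fixed $\varpi$. Here $\rho$ can be varied freely by trading it for $\rho_o$. Eq.~(\ref{law}) would then require $\alpha\rho^{m}H-3y_*H^{2}=W(\varpi)$ to be independent of $\rho$. For $0\ne m<1/2$ the $\rho^{2}$ term forces $H_2=0$, and the $\rho^{m}$ term then forces $H_1=0$. The dependence on the mean density $\chi$ is therefore essential.

\subsection{Degrees of freedom}
The count follows the pattern known from constant mean curvature slicing~\cite{York}, shape dynamics~\cite{GGK} and VCDM, and holds at the nonlinear level. The momentum of the metric is $\pi^{ij}=\frac12\sqrt\gamma\,(\sigma^{ij}+\varpi\gamma^{ij})$. Its trace divided by $\sqrt\gamma$ is thus constrained to be constant on each slice. This constraint generates the conformal transformations that preserve the total volume, and these leave $\chi$ and $\varpi$ fixed. Its bracket with the Hamiltonian constraint~(\ref{ham}), smeared with $N$, is therefore proportional to the non-constant part of $\mathcal LN$.

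Suppose that $W<0$, which means $\Omega_{de}<1$, and that $E+3P\ge0$. Then $\mathcal L$ is a strictly positive elliptic operator. Eq.~(\ref{lapse}) has a unique solution up to a factor depending on time, and by the maximum principle that solution has no zeros. The two scalar constraints are hence second class, apart from one global combination that reparametrizes time. Together with the three first class momentum constraints, they leave $(12-6-2)/2=2$ gravitational degrees of freedom per point.

\section{Perturbations of the models}\label{sec:P}
\subsection{Stability at all wavelengths}
Consider any flat FLRW solution of Eq.~(\ref{action}). Let it contain dark matter and any number of other irrotational barotropic fluids, all labelled by $I$. Fluid $I$ has number density $n_I$, energy density $\rho_I(n_I)$, chemical potential $\mu_I=d\rho_I/dn_I$ and squared sound speed $c_I^{2}\geq0$. We write
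\begin{equation}
h_I=\rho_I+P_I=\mu_In_I>0,\qquad h=\sum_Ih_I,\qquad p=\frac ka,\qquad \Delta=p^{2}+\frac32h .
\end{equation}
The variables $\bar H$, $\chi$ and $\nu$ have no modes with $k\neq0$, so at quadratic order they can be set to their background values. In particular $M$ is unperturbed, and dark matter has $\mu=M(t)$ and zero sound speed. By Eqs.~(\ref{ham}) and~(\ref{lapse}), $W=-\sum\rho_I$ and $\Upsilon=h$. After an integration by parts, the gravitational Lagrangian becomes
\begin{equation}\label{Lg}
L_g=N\sqrt\gamma\,\Big[\frac{\mathcal R+\sigma^{2}}{2}+\sum_I\rho_I(t)\Big]-h(t)\sqrt\gamma .
\end{equation}
The function $F$ has dropped out. Tensor modes leave $\sqrt\gamma$ unchanged, so they have the same action as in general relativity. The transverse shift appears only in $\sigma^{2}$ and vanishes.

To second order in gradients, each fluid has the standard Lagrangian~\cite{SS}
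\begin{equation}
L_I=J_I(\dot\ell_I-N^{i}\partial_i\ell_I)-N\sqrt\gamma\,\rho_I\Big(\frac{J_I}{\sqrt\gamma}\Big)-\frac{NJ_I}{2\mu_I}\gamma^{ij}\partial_i\ell_I\partial_j\ell_I .
\end{equation}
On the background $\dot\ell_I=\mu_I$, once the term $\nu J$ has been absorbed into $\dot\ell$ for dark matter. For scalar modes we take a longitudinal shift and put
\begin{gather}
N=1+\Phi,\qquad \partial_iN^{i}=-\Sigma,\qquad \gamma_{ij}=a^{2}e^{2\zeta}\delta_{ij},\nonumber\\
J_I=a^{3}n_I(1+D_I),\qquad \delta\ell_I=\mu_Iv_I .
\end{gather}
The curvature term contributes $a^{3}p^{2}(\zeta^{2}+2\Phi\zeta)$, and the shear term contributes $a^{3}\Sigma^{2}/3$. To second order,
\[
\sqrt\gamma\,\rho_I\big(J_I/\sqrt\gamma\big)=\mu_IJ_I-P_I\sqrt\gamma+\tfrac12a^{3}h_Ic_I^{2}(D_I-3\zeta)^{2}.
\]
The first two terms on the right combine with the background part of $J_I\dot\ell_I$ and the rest of Eq.~(\ref{Lg}) to give $(N-1)(h\sqrt\gamma-\sum\mu_IJ_I)$. The quadratic Lagrangian is therefore
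\begin{align}
\frac{L_2}{a^{3}}={}&\frac{\Sigma^{2}}{3}+p^{2}\zeta^{2}+\Phi\Big(2\Delta\zeta-\sum_Ih_ID_I\Big)\nonumber\\
&-\sum_Ih_I\Big[v_I(\dot D_I+\Sigma)+\frac{p^{2}v_I^{2}}{2}+\frac{c_I^{2}}{2}(D_I-3\zeta)^{2}\Big].\label{L2}
\end{align}
The equations of $\Phi$, $v_I$ and $\Sigma$ are algebraic, and their solution is
\begin{equation}\label{aux}
\zeta=\frac{\sum h_ID_I}{2\Delta},\qquad
v_I=-\frac{\dot D_I+\Sigma}{p^{2}},\qquad
\Sigma=\frac32\sum h_Iv_I=-\frac{3\sum h_I\dot D_I}{2\Delta}.
\end{equation}
Substituting back, we obtain without any approximation in $k$
\begin{equation}\label{red}
\frac{L_2}{a^{3}}=T[\dot D]+p^{2}\zeta^{2}-\frac12\sum_Ih_Ic_I^{2}(D_I-3\zeta)^{2},
\end{equation}
\begin{equation}
T[X]=\frac{1}{2p^{2}}\Big[\sum_Ih_IX_I^{2}-\frac{3}{2\Delta}\Big(\sum_Ih_IX_I\Big)^{2}\Big].
\end{equation}
The Cauchy--Schwarz inequality $(\sum h_IX_I)^{2}\le h\sum h_IX_I^{2}$ now gives, for every $k\ne0$,
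\begin{equation}\label{bound}
T[X]\ \ge\ \frac{1}{2\Delta}\sum_Ih_IX_I^{2},\qquad p^{2}\zeta^{2}\ \le\ \frac h2\,T[D].
\end{equation}

\emph{The kinetic energy is thus positive at every wavelength. The only destabilizing term is the Jeans term $p^{2}\zeta^{2}$, and the instantaneous squared frequencies obey $\omega^{2}\ge-h/2=-4\pi G_Nh$ uniformly in $k$.} Here $\omega^{2}$ are the eigenvalues of the potential energy relative to $T$. As $p\to\infty$ the modes propagate with the speeds $c_I$, so there is no gradient instability. No assumption was made on the signs of $\dot H$, $1+\omega_{de}$ or $\dot P_{de}/\dot\rho_{de}$. The result covers every solution in Table~\ref{tab} up to its endpoint.

The bound applies to VCDM as well, and extends the short wavelength conditions of Ref.~\cite{VCDM}. The dust Lagrangian in Eq.~(5.34) of that paper, written for the comoving density contrast, has a kinetic coefficient that diverges and changes sign at $p^{2}=3\dot H$. This matters here, since $\dot H$ becomes positive for $m<0$ and $Q=0$. Eq.~(\ref{red}) shows that the dynamics is regular at that point.

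\subsection{Growth of structure}
Let us return to the two fluid models, and put $\xi=p^{2}/\Delta\in(0,1)$. Eq.~(\ref{red}) becomes
\begin{equation}
L_2=\frac{a^{3}\rho_{dm}}{2\Delta}\Big(\dot D^{2}+\frac{\xi\rho_{dm}}{2}D^{2}\Big).
\end{equation}
Since $\Delta'/\Delta=-2\xi+(1-\xi)\rho_{dm}'/\rho_{dm}$, the equation of motion is
\begin{equation}\label{growth}
D''+\Gamma D'=\frac32\,y\,\xi\,D,\qquad \Gamma=2-q-\xi\Big(1-\frac{3U}{y}\Big).
\end{equation}
Eq.~(\ref{aux}) and the $\zeta$ equation of~(\ref{L2}) give the other perturbations:
\begin{equation}\label{others}
\zeta=\frac{1-\xi}{3}D,\qquad \Phi=-\xi\zeta,\qquad \frac{\delta\rho_{dm}}{\rho_{dm}}=\xi D,\qquad \frac{\Sigma}{H}=-(1-\xi)D'.
\end{equation}

In the non interacting model and in model 1 we have $0\le U<y$. Eq.~(\ref{q}) then gives $q\le1/2$, and hence $\Gamma\ge1/2$. The growth rate $\varphi=D'/D$ obeys
\[
\varphi'=\tfrac32\,y\xi-\varphi^{2}-\Gamma\varphi .
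\]
The right side is positive at $\varphi=0$. It is negative at the positive root $\varphi_*$ of $\varphi^{2}+\varphi/2=3y_*/2$. Therefore, at every wavelength, the inequality
\begin{equation}\label{fb}
0\le\frac{d\ln D}{d\ln a}\le\varphi_*=\frac{\sqrt{25-8\beta}-1}{4}
\end{equation}
holds at all later times if it holds initially. For $Q=0$ it is sharp, since the growing mode approaches $\varphi_*$ inside the horizon in the matter era, where $\xi\to1$ and $y\to y_*$.

Moreover $\varphi'\le\frac32y\xi-\frac12\varphi$, so that from any initial time
\begin{equation}
\int\varphi\,d\ln a\le2\varphi_{in}+3\int y\,\xi\,d\ln a .
\end{equation}
The last integral converges, because at late times $y\propto a^{-3\kappa}$ for $Q=0$ and $\xi\propto a^{-2}$ in model 1. The two solutions with $\varphi_{in}=0$ and $\varphi_{in}=\varphi_*$ span all solutions of Eq.~(\ref{growth}). Hence in these two models every mode $D$ tends to a finite limit. All the quantities in Eq.~(\ref{others}) stay bounded in the future, even on the approach to the big rip.

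\section{Discussion}\label{sec:D}
We have solved the varying ghost dark energy in closed form. For $m<0$ its future is de Sitter or a singularity of Type I, II or III, according to the interaction. The law~(\ref{law}) follows from the action~(\ref{action}) with the functions~(\ref{ghost}), in the presence of arbitrary ordinary matter. In this theory dark matter is exactly cold, gravitational waves obey the equation of general relativity, and a negative $\dot P_{de}/\dot\rho_{de}$ causes no instability.

The criterion~(\ref{crit}) and the construction apply to every law $F(\rho_{dm},H)$. A pair of laws of the form~(\ref{pair}) thus either has no variational formulation in the sense of section~\ref{sec:A}, or has one with no additional local degree of freedom and no ghost or gradient instability.

The results have definite limits. The action has a preferred foliation and an elliptic equation for the lapse, as VCDM does, and we have not derived it from QCD. Other actions with the same background may have different perturbations. Stability was shown at the linear level, on flat backgrounds with irrotational barotropic fluids. Models 1--3 are realized in their original form only in the two fluid universe.

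We have made no fit to data, but Eq.~(\ref{fb}) indicates where a fit would be most informative. Distances alone leave $\beta$ undetermined in the non interacting model, whereas growth is sensitive to it. The value $\beta=0.84$ used in Ref.~\cite{KM} gives $\varphi_*\approx0.82$. The growing mode is then amplified less than $300$ times while the scale factor increases $1000$ times, compared with $1000$ times in an Einstein--de Sitter universe. A joint analysis of growth and distance data, with baryons and radiation included, is the natural next step.

\end{document}
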